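\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ces}{\mathcal{C}}
\newcommand{\tht}{\vartheta}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Waldherr's congruences for mock theta functions]{A short proof of Waldherr's congruences for mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Waldherr proved Ramanujan-type congruences modulo $5$ for the mock theta
function $\omega$, and modulo $3$ and $7$ for the Ces\`aro function $\ces$,
using harmonic Maass forms and a large computation. We derive all of them
by hand from one elementary lemma on Laurent series.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

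The most transparent explanation of Ramanujan's congruence
$p(5n+4)\equiv 0 \pmod 5$ for the partition function is his identity
\[
\sum_{n=0}^\infty p(5n+4)q^n=5\,\frac{J_5^5}{J_1^6},
\qquad\text{where } J_k:=\prod_{n=1}^\infty(1-q^{kn}).
\]
This note uses product formulas in a similar way for two mock theta
functions. They are Ramanujan's
\[
\omega(q):=\sum_{n=0}^\infty
\frac{q^{2n^2+2n}}{(1-q)^2(1-q^3)^2\cdots(1-q^{2n+1})^2}
=\sum_{n=0}^\infty a_\omega(n)q^n
\]
and the Ces\`aro function\footnote{This is the expression with which
\cite{waldherr} works. The Ces\`aro sum that gives the function its name has
constant term $\frac12$ rather than $1$. A normalizing factor $2$ does not
affect congruences to odd moduli.}
\[
\ces(q):=2\,\frac{J_1}{J_2^2}\sum_{n\in\Z}\frac{q^{n(n+1)/2}}{1+q^n}
=\sum_{n=0}^\infty a_\ces(n)q^n .
\]

Building on Zwegers' theory \cite{zwegers}, Bringmann and Ono
\cite{bringono} showed that mock theta functions can satisfy infinitely many
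congruences on arithmetic progressions, and Garthwaite and Penniston
\cite{garthpen} did so for $\omega$. Waldherr then established the following
explicit examples, which Lovejoy had conjectured.

\begin{theorem}[\cite{waldherr}, Theorem 1.1]\label{thm_main}
For every integer $n\geq 0$,
\begin{align*}
a_\omega(40n+27)&\equiv a_\omega(40n+35)\equiv 0 \pmod 5,\\
a_\ces(3n+1)&\equiv 0 \pmod 3,\\
a_\ces(7n+2)&\equiv a_\ces(7n+3)\equiv a_\ces(7n+5)\equiv 0\pmod 7.
\end{align*}
\end{theorem}

Waldherr's proof completes both functions to harmonic Maass forms, sieves
their coefficients, bounds the poles at all cusps and applies Sturm's
theorem. It ends with a machine verification, which for $\omega$ runs up to
the index $832\,320$. Andrews, Passary, Sellers and Yee \cite{apsy} later
gave a $q$-series proof of the congruences for $\omega$. The congruence
modulo $3$ can be read off from the three-term case of a splitting formula
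for Appell--Lerch sums due to Hickerson and Mortenson \cite[Section 3]{hm},
in whose notation $\ces=4m(1,q,-1)$. The seven-term case of that formula
leaves a sum of seven theta quotients to be dealt with, and we know of no
earlier proof of the congruences modulo $7$ other than Waldherr's.

Our aim is to prove the whole of Theorem \ref{thm_main} by one short method.
We obtain the following exact formulas, in which $[q^n]$ denotes the
coefficient of $q^n$.

\begin{theorem}\label{thm_exact}
\begin{enumerate}
\item If $\ell=3$ and $n\equiv 1\pmod 3$, or if $\ell=7$ and
$n\equiv 2,3,5\pmod 7$, then
\[
a_\ces(n)=-\ell\cdot[q^n]\,\frac{J_1J_\ell^4}{J_2^2J_{2\ell}^2}.
\]
\item We have
\[
\sum_{n=0}^\infty a_\omega(8n+3)q^n=4\,\frac{J_2^{10}}{J_1^9}.
\]
\end{enumerate}
\end{theorem}

For each of the three moduli we write down one theta quotient, in base $q^3$,
$q^7$ or $q^8$, and add up finitely many of its translates. The sum has the
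same poles as the Appell--Lerch sum that we want to study. The difference
contributes only to powers of $q$ outside the progressions in question, so it
never has to be computed. No modular forms are used and no coefficients are
checked. We quote only three cases of Jacobi's triple product,
\eqref{eq_products}, and Watson's expression \eqref{eq_watson} for $\omega$,
which is the counterpart of the series defining $\ces$.

Several ingredients come from earlier work. Lemma \ref{lem_main} rests on the
decomposition of a quasi-periodic function into a polar sum and theta series.
This goes back to Appell \cite{appell} and is familiar in the theory of mock
theta functions from \cite{hickerson}, \cite[Chapter 3]{zwegers} and
\cite{dmz}. Part (2) of Theorem \ref{thm_exact}, and the passage from it to
the congruences modulo $5$, are due to \cite{apsy}. The usual route to it is
Watson's relation \cite{watson} between $\omega(q)$, $\omega(-q^4)$ and the
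third order function $f(q^8)$. We do not assume that relation, since the part
of it that is needed (Proposition \ref{prop_omega}) follows from the same
lemma. Finally, the product in part (1) was suggested by comparing the Mathieu
moonshine series for the classes $2A$, $6A$ and $14A$ (see \cite{cdh}), though
these play no role in the proof.

\section{Basic facts about theta functions}

Throughout, $0<|q|<1$. The formulas of Euler and Gauss state that
\begin{equation}\label{eq_products}
\begin{gathered}
\sum_{n\in\Z}(-1)^nq^{n(3n+1)/2}=J_1,\\
\varphi(q):=\sum_{n\in\Z}q^{n^2}=\frac{J_2^5}{J_1^2J_4^2},\qquad
\psi(q):=\frac12\sum_{n\in\Z}q^{n(n+1)/2}=\frac{J_2^2}{J_1}.
\end{gathered}
\end{equation}
For a base $Q$, which will always be a specified power of $q$, put
\[
\tht(x):=(1-x)\prod_{n=1}^\infty\frac{(1-Q^nx)(1-Q^n/x)}{(1-Q^n)^2}.
\]
This function is holomorphic on $\C^*$. Its zeros are the integral powers of
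$Q$, they are simple, and $\tht(x)\sim 1-x$ as $x\to1$. Rearranging the
product gives, for $k\in\Z$,
\begin{equation}\label{eq_theta}
\tht(Q/x)=\tht(x)=-x\,\tht(1/x),\qquad
\tht(Q^kx)=(-x)^{-k}Q^{-k(k-1)/2}\,\tht(x).
\end{equation}

Now fix $\alpha\in\C^*$, an integer $d\geq1$ and $p$ with $0<|p|<1$. We let
$S$ act on meromorphic functions on $\C^*$ by $Sg(x):=\alpha x^dg(px)$, so that
\[
S^ng(x)=\alpha^np^{dn(n-1)/2}x^{dn}g(p^nx)\qquad(n\in\Z).
\]
Let $R$ be a rational function whose poles in $\C^*$ lie on the unit circle.
Since $R(p^nx)$ grows at most exponentially in $|n|$, the series
$\sum_{n\in\Z}S^nR$ converges absolutely and locally uniformly away from the
poles of its terms.

\begin{lem}\label{lem_main}
Let $\ell\geq1$, and let $F$ be meromorphic on $\C^*$ with $S^\ell F=F$.
Suppose that $F-R$ has no pole in $|p|^\ell<|x|\leq1$. Then
\[
H:=F-\sum_{n\in\Z}S^{\ell n}R
\]
is holomorphic on $\C^*$. If $H(x)=\sum_{r\in\Z}c_rx^r$ and $I$ is any set of
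$d\ell$ consecutive integers, then
\begin{equation}\label{eq_main}
\sum_{j \bmod \ell}S^jF=\sum_{n\in\Z}S^nR+\sum_{r\in I}c_r\sum_{n\in\Z}S^n(x^r).
\end{equation}
\end{lem}

\begin{proof}
The poles of $S^{\ell n}R$ lie on the circle $|x|=|p|^{-\ell n}$, so $H$ has
no pole in the annulus $|p|^\ell<|x|\leq1$. As $S^\ell H=H$, it has no pole in
$\C^*$. The operator $S^{\ell n}$ fixes $H$ and sends $x^r$ to a multiple of
$x^{r+d\ell n}$, so $c_{r+d\ell n}x^{r+d\ell n}=S^{\ell n}(c_rx^r)$. Hence
\[
F=\sum_{n\in\Z}S^{\ell n}\Big(R+\sum_{r\in I}c_rx^r\Big).
\]
Now apply $S^j$ and sum over $j$ modulo $\ell$.
\end{proof}

We shall need to know only one thing about the $c_r$. Suppose that, on the open
annulus $|p|^\ell<|x|<1$, the function $H$ is given by an expression that is
holomorphic in $x$ and $Q$ and does not otherwise involve $q$. Then Cauchy's
formula shows that each $c_r$ is holomorphic in $0<|Q|<1$, and so is a
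\emph{Laurent series in $Q$}.

\section{The Ces\`aro function $\ces$}

In this section $\ell\in\{3,7\}$ and $Q=q^\ell$. We take
\[
Sg(x):=-qx\,g(qx),\qquad R(x):=\frac1{1-x},
\]
so that $S^ng(x)=(-x)^nq^{n(n+1)/2}g(q^nx)$. At $x=-1$ the series in
\eqref{eq_main} become
\begin{equation}\label{eq_cesvalues}
\sum_{n\in\Z}S^nR\,\Big|_{x=-1}=\frac12\psi(q)\ces(q),\qquad
\sum_{n\in\Z}S^n(x^r)\Big|_{x=-1}=2(-1)^rq^{-r(r+1)/2}\psi(q).
\end{equation}
The first equation is the definition of $\ces$, and the second follows on
replacing $n$ by $n-r$.

\subsection{Two theta quotients}
Define
\[
F_3(x):=\frac{\tht(-x^2)}{x\,\tht(x)\,\tht(-1)}\quad(Q=q^3),\qquad
F_7(x):=\frac{\tht(-x^3)}{x\,\tht(x)\,\tht(-x)}\quad(Q=q^7).
\]
By \eqref{eq_theta} we have $F_3(Qx)=-Q^{-2}x^{-3}F_3(x)$ and
$F_7(Qx)=-Q^{-4}x^{-7}F_7(x)$, which says that $S^\ell F_\ell=F_\ell$. In
$F_7$ the zeros of $\tht(-x)$ are cancelled by the numerator. So in both cases
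the only pole in $|Q|<|x|\leq1$ is at $x=1$, where $F_\ell(x)\sim1/(1-x)$.
Thus $F_\ell$ satisfies the hypotheses of Lemma \ref{lem_main}.

The factor $\ell$ in Theorem \ref{thm_exact} comes from the next lemma, where
it appears as $3=1+1+1$ and $7=3+4$.

\begin{lem}\label{lem_sum}
Let $t_j:=(S^jF_\ell)(-1)=q^{j(j+1)/2}F_\ell(-q^j)$. Then
\[
t_0+t_1+\dots+t_{\ell-1}=-\frac{\ell}{\tht(-1)}.
\]
\end{lem}

\begin{proof}
For $\ell=3$ we have
\[
t_j=-q^{j(j-1)/2}\,\frac{\tht(-q^{2j})}{\tht(-q^j)\,\tht(-1)}.
\]
By \eqref{eq_theta}, $\tht(-q)=\tht(-q^2)=q\,\tht(-q^4)$. Hence
$t_0=t_1=t_2=-1/\tht(-1)$.

Let $\ell=7$. Since $\tht(-x^3)/\tht(-x)\to3$ as $x\to-1$, we have
$t_0=-3/\tht(-1)$. For $1\leq j\leq6$, writing $q^{3j}=Q^jq^{-4j}$ and using
\eqref{eq_theta} gives $\tht(q^{3j})=(-1)^{j+1}q^{j(j-1)/2}\tht(q^{4j})$.
Therefore
\[
t_j=-q^{j(j-1)/2}\,\frac{\tht(q^{3j})}{\tht(q^j)\,\tht(-q^j)}
=(-1)^jq^{j(j-1)}G(q^{2j}),
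\]
where $G$ is defined by
\[
G(x^2):=\frac{\tht(x^4)}{\tht(x)\,\tht(-x)}.
\]
The right side is even and has no poles, so $G$ is holomorphic on $\C^*$.
Moreover $G(1)=4/\tht(-1)$, and $G(Q^2y)=-Q^{-6}y^{-7}G(y)$ by
\eqref{eq_theta}. The last relation says that $T^7G=G$ for the operator
$Tg(y):=-y\,g(q^2y)$. We apply Lemma \ref{lem_main} to $T$ and $G$, with
$R=0$, and put $y=1$. It shows that
\[
\sum_{j=0}^6(T^jG)(1)=G(1)+t_1+\dots+t_6
\]
is a linear combination of the sums $\sum_{n\in\Z}(-1)^nq^{n(n+2r-1)}$. Each
of these is zero, because the substitution $n\mapsto1-2r-n$ changes its sign.
Hence $t_1+\dots+t_6=-4/\tht(-1)$.
\end{proof}

\subsection{Congruences for $\ces$}
We can now separate $\ces$ into $\ell$ times a product and a remainder with
restricted exponents.

\begin{prop}\label{prop_cesaro}
For $\ell\in\{3,7\}$ there are Laurent series $c_0,\dots,c_{\ell-1}$ in
$q^\ell$ such that
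\[
\ces(q)=-\ell\,\frac{J_1J_\ell^4}{J_2^2J_{2\ell}^2}
-4\sum_{r=0}^{\ell-1}(-1)^rq^{-r(r+1)/2}c_r .
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem_main} to $F_\ell$. The function
\[
H(x)=F_\ell(x)-\sum_{n\in\Z}\frac{(-1)^nQ^{n(\ell n+1)/2}x^{\ell n}}{1-Q^nx}
\]
involves only integral powers of $Q$, so the $c_r$ are Laurent series in $Q$.
By \eqref{eq_cesvalues} and Lemma \ref{lem_sum}, equation \eqref{eq_main} at
$x=-1$ reads
\[
-\frac{\ell}{\tht(-1)}=\frac{\psi(q)}2
\Big(\ces(q)+4\sum_{r=0}^{\ell-1}(-1)^rq^{-r(r+1)/2}c_r\Big).
\]
It remains to insert $\tht(-1)=2J_{2\ell}^2/J_\ell^4$ and $\psi(q)=J_2^2/J_1$.
\end{proof}

The numbers $-r(r+1)/2$ are congruent to $0$ or $2$ modulo $3$, and to
$0,1,4$ or $6$ modulo $7$. On the other residue classes only the product in
Proposition \ref{prop_cesaro} contributes, which proves Theorem
\ref{thm_exact}(1). Since $J_1J_\ell^4/(J_2^2J_{2\ell}^2)$ has integer
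coefficients, the congruences for $\ces$ in Theorem \ref{thm_main} follow.

\section{The mock theta function $\omega$}

\subsection{The odd part of $\omega$}
Watson \cite[p.~66]{watson} expressed $\omega$ as an Appell--Lerch sum. In
bilateral form his formula is
\begin{equation}\label{eq_watson}
J_2\,\omega(q)=\sum_{n\in\Z}\frac{(-1)^nq^{3n(n+1)}}{1-q^{2n+1}}.
\end{equation}
Write $\omega_{\mathrm{odd}}(q):=\frac12(\omega(q)-\omega(-q))$.

\begin{prop}\label{prop_omega}
There is a Laurent series $c$ in $q^8$ such that
\[
2q\,\omega_{\mathrm{odd}}(q)=\frac{\varphi(q^2)^2\varphi(q^4)}{J_4^2}+c .
\]
\end{prop}

\begin{proof}
Let $Q=q^8$. We use Lemma \ref{lem_main} with $\ell=2$ and
\[
Sg(x):=-q^3x^3g(q^2x),\qquad R(x):=\frac{x}{1-x^2},\qquad
F(x):=\frac{\tht(x^4)\,\tht(-x^2)}{2x\,\tht(x^2)^2\,\tht(-1)}.
\]
Here $S^ng(x)=(-1)^nq^{3n^2}x^{3n}g(q^{2n}x)$. By \eqref{eq_theta} we have
$F(q^4x)=q^{-12}x^{-6}F(x)$, that is, $S^2F=F$. The poles of $F$ in
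$|q|^4<|x|\leq1$ are $\pm1$. Both $F$ and $R$ are odd and asymptotic to
$\frac1{2(1-x)}$ as $x\to1$, so $F-R$ is regular at $\pm1$ and the lemma
applies. The function
\[
H(x)=F(x)-\sum_{n\in\Z}\frac{Q^{n(3n+1)/2}x^{6n+1}}{1-Q^nx^2}
\]
is odd in $x$ and involves only integral powers of $Q$. So the $c_r$ are
Laurent series in $q^8$, and they vanish for even $r$.

Now put $x=q$ in \eqref{eq_main}, with $I=\{-2,\dots,3\}$. From
\eqref{eq_theta} we get $F(1/x)=-F(x)$, so the left side is
$F(q)+(S^{-1}F)(q)=F(q)-F(1/q)=2F(q)$. On the right side, taking odd parts in
\eqref{eq_watson} shows that
\[
\sum_{n\in\Z}S^nR\,\Big|_{x=q}
=\sum_{n\in\Z}\frac{(-1)^nq^{3n(n+1)}q^{2n+1}}{1-q^{4n+2}}
=J_2\,\omega_{\mathrm{odd}}(q).
\]
The factor multiplying $c_r$ is $\sum_{n\in\Z}(-1)^nq^{3n(n+1)+(2n+1)r}$. For
$r=-1$ it equals $q^{-1}J_2$ by \eqref{eq_products}. For $r=1$ it equals
$-q^{-1}J_2$, by the substitution $n\mapsto-1-n$. For $r=3$ it vanishes, by
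the substitution $n\mapsto-3-n$. Thus
\[
2q\,\omega_{\mathrm{odd}}(q)=\frac{4qF(q)}{J_2}+2(c_1-c_{-1}).
\]
Finally, the definition of $\tht$ gives
\[
\tht(q^4)=\frac{J_4^2}{J_8^4},\qquad
\tht(-q^2)=\frac{J_4^2}{J_2J_8^3},\qquad
\tht(q^2)=\frac{J_2}{J_4J_8^2},\qquad
\tht(-1)=\frac{2J_{16}^2}{J_8^4},
\]
and therefore, by \eqref{eq_products},
\[
\frac{4qF(q)}{J_2}=\frac{J_4^6J_8}{J_2^4J_{16}^2}
=\frac{\varphi(q^2)^2\varphi(q^4)}{J_4^2}.\qedhere
\]
\end{proof}

\subsection{Congruences for $\omega$}
For $a,b\in\Z$ we have $a^2+b^2=2u^2+2v^2$, where $u=\frac{a+b}2$ and
$v=\frac{a-b}2$ lie both in $\Z$ or both in $\frac12+\Z$. This gives the
classical identity
\begin{equation}\label{eq_squares}
\varphi(q)^2=\varphi(q^2)^2+4q\,\psi(q^4)^2 .
\end{equation}
Compare coefficients of $q^{8n+4}$ in Proposition \ref{prop_omega}. The series
$c$ does not contribute, and by \eqref{eq_squares} we may replace
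$\varphi(q^2)^2$ by $\varphi(q^4)^2$. Hence
\[
2a_\omega(8n+3)=[q^{2n+1}]\,\frac{\varphi(q)^3}{J_1^2}
=[q^{2n+1}]\,\varphi(q)^4\,\frac{J_4^2}{J_2^5}.
\]
Squaring \eqref{eq_squares} shows that the odd part of $\varphi(q)^4$ is
$8q\,\varphi(q^2)^2\psi(q^4)^2$. So
\[
\sum_{n=0}^\infty a_\omega(8n+3)q^n
=4\,\varphi(q)^2\psi(q^2)^2\,\frac{J_2^2}{J_1^5}=4\,\frac{J_2^{10}}{J_1^9},
\]
which is Theorem \ref{thm_exact}(2).

Since $J_k^5\equiv J_{5k}\pmod5$, this series is congruent modulo $5$ to
$4J_1\cdot J_{10}^2/J_5^2$. The second factor is a series in $q^5$, and the
exponents $k(3k+1)/2$ occurring in $J_1$ are congruent to $0$, $1$ or $2$
modulo $5$. Hence $5$ divides $a_\omega(8n+3)$ when $n=5m+3$ or $n=5m+4$, that
is, when $8n+3$ equals $40m+27$ or $40m+35$. This finishes the proof of
Theorem \ref{thm_main}.

\end{document}
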